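\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\parskip=\medskipamount
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\Rf}{\mathfrak{R}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\lah}{\mathfrak{h}}
\newcommand{\lac}{\mathfrak{c}}
\newcommand{\lam}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Routhian reduction for quasi-invariant Lagrangians\\ in the presence of singular orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Routhian reduction of quasi-invariant Lagrangians to arbitrary proper actions and arbitrary momentum values, with no condition on a connection. Each symplectic stratum of the reduced phase space has an open dense subset on which the dynamics comes from a Routhian and a gyroscopic 2-form. We determine exactly to which further points this structure extends: a slice representation must be polar, and the fibre over shape space must have the generic dimension. For convex Lagrangians, Routh's equations therefore hold outside a closed set of codimension at least two, and almost every motion obeys them at all times. Two charges in a magnetic field show that this codimension is optimal. A version with multipliers holds for every quasi-invariant Lagrangian and every action.
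\end{abstract}

\section{Introduction and outline}

Routh's procedure fixes the momentum of a symmetric Lagrangian system and describes the remaining dynamics by a new Lagrangian, the Routhian, and a gyroscopic 2-form; see \cite{MRS,CM} for non-abelian groups. Langerock, Cantrijn and Vankerschaver \cite{LCV} identified the procedure with Marsden-Weinstein reduction. This allowed them to treat quasi-invariant Lagrangians, which change by a total derivative $\dot F_g$ under each group element $g$. Their main theorem assumes that the Lagrangian is regular and $G$-regular, that the action is free and proper, and that $dF_g$ vanishes on the horizontal distribution of some principal connection ($DF_g=0$).

Some of these hypotheses have since been relaxed. For strictly invariant Lagrangians, regularity was removed in \cite{LC}; see also \cite{GMY,GU}. For free actions and $G$-regular Lagrangians, one can avoid the condition $DF_g=0$ by subtracting a suitable 1-form from the Lagrangian and applying the magnetic Routh reduction of \cite{LMV}. All of these papers exclude singular orbits, such as collinear configurations or collisions. Yet motions pass through such configurations even where the reduced phase space is smooth.

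The purpose of this paper is to remove freeness, and to find the exact domain on which a Routhian then exists. We prove the following.
\begin{enumerate}
\item If multipliers are allowed, Routh's procedure needs no hypothesis beyond quasi-invariance (Theorem~\ref{thm:mult}).
\item For a proper action, the conclusion of the main theorem of \cite{LCV} holds on an open dense part of every symplectic stratum (Theorem~\ref{thm:princ}). For a free action this part is the whole reduced space.
\item The conclusion does not hold on every stratum in its entirety. Theorem~\ref{thm:crit}, our main result, is a necessary and sufficient condition for the Routhian structure to extend to a given point.
\item For convex Lagrangians, the Routhian extends smoothly to every point satisfying this condition. The other points have codimension at least two (Theorem~\ref{thm:final}), and this bound is attained.
\end{enumerate}

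On the Hamiltonian side, singular reduction of cotangent lifted actions has been described at zero momentum in \cite{PRS}, and for a single orbit type in \cite{Ho,PR}. Teixid\'o-Rom\'an \cite{Te} treats arbitrary momenta. He decomposes the strata into fibred pieces, and identifies an open dense piece with a subbundle of a cotangent bundle. For strictly invariant Lagrangians, the Hamiltonian half of Theorem~\ref{thm:princ} is a version of these results, and our local model is a simple relative of the tubes in \cite{RT}.

The model for (3) and (4) is the work of Lytchak and Thorbergsson \cite{LT}. They show that a Riemannian quotient is an orbifold exactly where the slice representation is polar, and that almost every horizontal geodesic stays in this part; see also \cite{CO} for polar actions. We borrow their idea of rescaling the slice. Their setting corresponds to geodesic motion at zero momentum, where the bad set has codimension at least three. At a general momentum a second obstruction appears, and it occurs already in codimension two.

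\paragraph{A quasi-cyclic angle with a fixed point.}
The simplest instance is the action $q\mapsto e^{i\theta}q$ of the circle on $\C^d$. Let $L$ be a convex Lagrangian (Section~\ref{sec:quasi}) whose derivative along this action is a total time derivative $\dot f$. Then $J_L=\partial L/\partial\dot\theta-f$ is conserved, and a motion can reach the origin only if $J_L=-f(0)$.

\begin{theorem}\label{thm:circle}
Let $M$ be the quotient by the circle of the level set $J_L=-f(0)$, with the state of rest at the origin removed. Then $M$ is a symplectic manifold, and its part $q\neq0$ is the phase space of a Routhian on $(\C^d\setminus0)/S^1$.

If $d=1$, the Routhian extends smoothly, in local charts, to the points over the origin once the radius is given a sign. If $d\geq2$, not even the foliation of this phase space by its fibres extends to any point over the origin.
\end{theorem}

The proof is given in Section~\ref{sec:circle}.

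\paragraph{Plan of the paper.}
Section~\ref{sec:quasi} collects background on quasi-invariance and singular reduction. In Section~\ref{sec:routh} we construct the Routhian and prove (1). Section~\ref{sec:sing} contains the proofs of (2)--(4), and Section~\ref{sec:exam} the examples.

\section{Quasi-invariant Lagrangians and singular reduction}\label{sec:quasi}

\subsection{The momentum map}

\paragraph{Notations.}
A Lie group $G$ acts from the right on a connected manifold $Q$. We write $\Psi_g(q)=qg$ for the action, $vg$ for its tangent lift, $\xi_Q$ for the generator of $\xi\in\lag$, and $\pi:Q\to Q/G$ for the projection to shape space. A superscript $K$ denotes the fixed points of a subgroup $K$. Manifolds other than $Q$ may have components of different dimensions. On a cotangent bundle, $\theta$ is the Liouville form and $\omega=d\theta$. Hamiltonian vector fields are defined by $i_{X_h}\omega=-dh$. Pull-backs along obvious projections are suppressed.

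A Lagrangian $L$ is \emph{regular} if its fibre derivative $\F L:TQ\to T^*Q$ is a diffeomorphism. It is \emph{convex} if in addition its fibre Hessian is positive definite. It is \emph{$G$-regular} if, for every $v\in T_qQ$, the map
\[
T_q(qG)\to T_q^*(qG),\qquad u\mapsto \F L(v+u)|_{T_q(qG)}
\]
is a diffeomorphism. For free actions this is the usual notion. A convex Lagrangian grows superlinearly on each fibre, so it is $G$-regular. The energy of $L$ is denoted by $E_L$.

\paragraph{Quasi-invariance.}
Throughout the paper $L$ is \emph{quasi-invariant}: there is a smooth $F:G\times Q\to\R$ with
\[
L(vg)=L(v)+\langle dF_g,v\rangle .
\]
Then $dF_{gh}=dF_g+\Psi_g^*dF_h$. As in \cite{LCV}, we let $G$ act on $T^*Q$ by the affine maps
\[
zg=T^*\Psi_{g^{-1}}\big(z+dF_g(q)\big),\qquad z\in T_q^*Q.
\]
The map $\F L$ is equivariant for this action, and the function
\[
\E(v,z)=\langle z,v\rangle-L(v)
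\]
on $TQ\oplus T^*Q$ is invariant. The action changes $\theta$ by $dF_g$. Hence, with $f_\xi=\frac{d}{d\epsilon}\big|_0F_{\exp\epsilon\xi}$, the formula
\[
J_\xi(z)=\langle z,\xi_Q(q)\rangle-f_\xi(q)
\]
defines a momentum map $J:T^*Q\to\lag^*$. Since $Q$ is connected, $J(zg)-Ad_g^*J(z)$ does not depend on $z$. So $J$ is equivariant for an affine action $\mu\mapsto\mu\cdot g$ on $\lag^*$, whose isotropy groups we denote by $G_\mu$. The momentum of $v\in TQ$ is $J_L(v)=J(\F L(v))$. None of this requires freeness or regularity.

\paragraph{Equations of motion.}
Let $Y\to N$ be a surjective submersion, $R$ a function on $TN\times_NY$, and $\B$ a closed 2-form on $Y$. In fibred coordinates $(x^i,y^\alpha)$, the Euler-Lagrange equations of this \emph{intrinsically constrained} system \cite{LCV} are
\begin{equation}\label{eq:EL}
\Big(\frac{d}{dt}\frac{\partial R}{\partial\dot x^i}-\frac{\partial R}{\partial x^i}\Big)dx^i-\frac{\partial R}{\partial y^\alpha}dy^\alpha=-i_{(\dot x,\dot y)}\B .
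\end{equation}
Consider a curve $\gamma=(v,a,y)$ in $TN\times_NT^*N\times_NY$. Comparing coefficients shows that
\begin{equation}\label{eq:HP}
i_{\dot\gamma}(\omega_N+\B)=-d\big(\langle a,v\rangle-R\big)
\end{equation}
holds if and only if $v=\dot x$, $a=\partial R/\partial\dot x$ and \eqref{eq:EL} holds. In particular, the Euler-Lagrange equations of $L$ are equivalent to $i_{\dot\gamma}\omega=-d\E$ on $TQ\oplus T^*Q$.

\subsection{Symplectic strata}

If the action on $Q$ is proper, so is the affine action on $T^*Q$. The following is the singular reduction theorem of Sjamaar and Lerman \cite{SL}, in the form valid for proper actions and non-equivariant momentum maps \cite[Sections 8.1, 8.2]{OR}.

\begin{theorem}[Singular reduction]\label{thm:SL}
Let the action be proper, let $\mu\in\lag^*$, and let $K$ be the isotropy group of a point of $J^{-1}(\mu)$. Then
\[
Z=\{z\in J^{-1}(\mu):G_z=K\}
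\]
is a submanifold on which $\Gamma=N_{G_\mu}(K)/K$ acts freely and properly, and $\omega|_Z$ descends to a symplectic form $\omega_\mu$ on $M=Z/\Gamma$. The flow of a $G$-invariant Hamiltonian preserves $Z$ and projects to the flow of the induced Hamiltonian on $M$.
\end{theorem}

As $K$ varies up to conjugacy in $G_\mu$, the manifolds $M$ partition $J^{-1}(\mu)/G_\mu$. We call them \emph{strata}. If $L$ is regular, $\F L$ identifies them with the strata of $J_L^{-1}(\mu)/G_\mu$, and we write $h$ for the Hamiltonian on $M$ induced by $E_L\circ\F L^{-1}$.

\section{Routhian reduction}\label{sec:routh}

\subsection{Construction of the Routhian}

In place of the connection form contracted with the momentum, we use an equivariant section of the momentum level. The affine point of view appears, for one cyclic variable, in \cite{GU}. We need the construction twice, so we isolate its ingredients.

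\begin{definition}
Let $L$ be a Lagrangian on a manifold $U$. A \emph{Routh datum} consists of the following.
\begin{enumerate}
\item[(R1)] A submersion $\pi:U\to N$, a submanifold $\Sigma\subset U$ on which $\pi$ is a surjective submersion, and an affine subbundle $Z\subset T^*U|_\Sigma$ modelled on $\pi^*T^*N$.
\item[(R2)] An action of a Lie group $\Gamma$ on $U$ that preserves $\Sigma$ and each fibre of $\pi$, and is free and proper on $\Sigma$. It is lifted to an action on $T^*U$ by affine bundle maps that preserve $Z$ and $\E$.
\item[(R3)] A 2-form $\bar\omega$ on $Z/\Gamma$ whose pull-back is $\omega|_Z$.
\end{enumerate}
\end{definition}

Put $P=\Sigma/\Gamma$. Invariance of $\E$ forces the linear part of the lifted action to be the cotangent lift. So $Z/\Gamma\to P$ is an affine bundle modelled on $T^*N\times_NP$. Like every affine bundle it has a section, which amounts to an equivariant section $\beta:\Sigma\to Z$. By (R3), the closed form $\beta^*\omega=d(\beta|_{T\Sigma})$ descends to a 2-form $\B$ on $P$.

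The function
\[
v\mapsto L(v)-\langle\beta(q),v\rangle=-\E(v,\beta(q))
\]
on $TU|_\Sigma$ is $\Gamma$-invariant. Let $\tilde V=(\ker T\pi|_\Sigma)/\Gamma$, a vector bundle over $P$. Splitting the exact sequence
\[
0\to\tilde V\to (TU|_\Sigma)/\Gamma\to TN\times_NP\to0
\]
turns this function into a function $\Rf$ on $TN\times_N\tilde V$, the \emph{Routhian with multipliers}. The multipliers are the fibre coordinates $\xi$ of $\tilde V\to P$. The pair $(\Rf,\B)$ is an intrinsically constrained system on $\tilde V\to N$.

\begin{lemma}\label{lem:datum}
The substitution $z=\beta(q)+\pi^*a$ identifies $(Z/\Gamma,\bar\omega)$ with $(T^*N\times_NP,\omega_N+\B)$. It identifies the equation
\begin{equation}\label{eq:red}
i_{\dot\gamma}\bar\omega=-d\E\qquad\text{on }(TU\times_UZ)/\Gamma
\end{equation}
with equation \eqref{eq:HP} for $(\Rf,\B)$.
\end{lemma}

\begin{proof}
The substitution is an equivariant diffeomorphism $T^*N\times_N\Sigma\to Z$. It pulls $\theta$ back to $\theta_N+\beta|_{T\Sigma}$, and differentiation gives the first claim. The second follows from
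\[
\E(v,\beta+\pi^*a)=\langle a,T\pi(v)\rangle-\big(L(v)-\langle\beta,v\rangle\big).\qedhere
\]
\end{proof}

\subsection{Arbitrary actions}

In this subsection the action need not be free or proper, and $L$ may be degenerate. Let $E\to N$ be a principal $G$-bundle and $\rho:E\to Q$ an equivariant submersion. For a free and proper action, take $E=Q$. For any action, one can take $E=S\times G$ and $\rho(s,g)=sg$, where $S\subset Q$ is a submanifold transverse to the orbits. Near a point $q$ one can thus arrange that $\dim N=\operatorname{codim}qG$.

The Lagrangian $L\circ T\rho$ is quasi-invariant. Its momentum map on $T^*E$, again called $J$, takes the value $J(z)$ at $\rho^*z$, so it defines the same affine action on $\lag^*$. For any $\mu$ we obtain a Routh datum with $U=\Sigma=E$, $Z=J^{-1}(\mu)$ and $\Gamma=G_\mu$; here (R3) is the Marsden-Weinstein theorem. We have $P=E/G_\mu$ and $TE/G_\mu\cong TN\times_N\tilde V$.

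\begin{theorem}\label{thm:mult}
Let $e(t)$ be a curve in $E$ such that $\rho\circ e$ solves the Euler-Lagrange equations of $L$ with momentum $\mu$. Then the image of $\dot e$ in $\tilde V$ solves the Euler-Lagrange equations of $(\Rf,\B)$. Every solution of the latter equations arises in this way.
\end{theorem}

\begin{proof}
The Euler-Lagrange covector of $L\circ T\rho$ along $e$ is the pull-back of that of $L$ along $\rho\circ e$. Since $\rho$ is a submersion, one vanishes exactly when the other does. The momenta agree as well, so we may work on $E$.

A curve $\gamma$ in $TE\times_EZ$ projects to a solution of \eqref{eq:red} if and only if $i_{\dot\gamma}\omega+d\E$ vanishes on $\ker dJ$. With Lemma~\ref{lem:datum} this proves the first claim.

Conversely, lift a solution of \eqref{eq:red} to a curve $\gamma$. Write $\hat\xi$ for the generator of $\xi$ on $TE\oplus T^*E$. As $J$ is a submersion, there is a smooth curve $\eta(t)$ in $\lag$ with
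\[
i_{\dot\gamma}\omega+d\E=-dJ_\eta=i_{\hat\eta}\omega .
\]
Evaluate this on $\hat\xi$. The left side gives $dJ_\xi(\dot\gamma)+d\E(\hat\xi)=0$, and the right side gives $dJ_\xi(\hat\eta)$. Hence $\eta(t)\in\lag_\mu$. Solve $\dot gg^{-1}=-\eta$ in $G_\mu$. The curve $\gamma g$ has velocity $(\dot\gamma-\hat\eta)g$, so it solves $i_{\dot\gamma}\omega=-d\E$. It has momentum $\mu$ and the same projection as $\gamma$.
\end{proof}

If $E=Q$ and $DF_g=0$ for a connection $\mathcal A$, then $\beta=\langle\mu+f,\mathcal A\rangle$ is an admissible section, and it is the one used in \cite{LCV}. When the orbits are singular, the system $(\Rf,\B)$ has a gauge freedom, because curves in $Q$ have many lifts to $E$. We now ask where this freedom and the multipliers can be eliminated.

\section{Proper actions with singular orbits}\label{sec:sing}

From now on the action is proper, and $\mu$, $K$, $Z$, $\Gamma$, $M$ are as in Theorem~\ref{thm:SL}. Let $\varpi:Z\to Q/G$ send a covector to the orbit of its base point.

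\subsection{A local model}

Fix $z\in Z$ with base point $q$, and put $H=G_q\supset K$. Give the slice representation $S=T_qQ/T_q(qG)$ an $H$-invariant inner product. Let $C$ be the identity component of the centralizer of $K$ in $H$. Its Lie algebra is $\lac=\lah^K$, and it acts orthogonally on
\[
W=S^K .
\]
For $p\in W$ let $\nu_p\subset W$ be the orthogonal complement of the tangent space $p\lac$ to the orbit, and put
\[
n=\min_{p\in W}\dim\nu_p .
\]
The minimum is attained on an open dense set. We have $p\in\nu_p$. Moreover $\nu_p$ meets every $C$-orbit, namely at a maximum of $\langle\cdot,p\rangle$ on that orbit.

The representation $W$ of $C$ is \emph{polar} if some $\nu_p$ is a \emph{section}, meaning that $\nu_p\subset\nu_s$ for all $s\in\nu_p$. In that case every $\nu_{p'}$ of dimension $n$ is a section. Indeed, $p'$ is conjugate to some $s\in\nu_p$, and then $\nu_s=\nu_p$ for dimensional reasons.

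By the slice theorem, a small ball in $S$ embeds $H$-equivariantly in $Q$, with $0\mapsto q$, in such a way that its twisted product with $G$ over $H$ is a neighbourhood of $qG$. Choose an $H$-invariant complement $\lam$ of $\lah$ in $\lag$. For small $s\in S$ and $\eta\in\lam$, the map $(s,\eta)\mapsto s\exp\eta$ is a $K$-equivariant chart on $Q$. In it, $Q^K$ is given by $s\in W$ and $\eta\in\lam^K$, and the isotropy group of $s\exp\eta$ is conjugate to $H_s$.

We may normalize $F$. Let $u=\int_HF_g\,dg$, with Haar measure of mass one. The cocycle identity gives $du=dF_g+\Psi_g^*du$ for $g\in H$, so $L+du$ is strictly $H$-invariant. Replacing $L$ by $L+du$ only translates the fibres of $T^*Q$ by $du$. Replacing $F_g$ by $F_g-F_g(q)$ then adds a constant to $J$, and hence to $\mu$. After these changes $F_g=0$ for $g\in H$, and $f(q)=0$. Thus $H$ acts linearly on $T^*Q$. It fixes the zero covector at $q$, where $J=0$, so it also acts linearly on $\lag^*$.

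\begin{lemma}\label{lem:model}
Over a neighbourhood of $q$, the set $J^{-1}(\mu)\cap(T^*Q)^K$ is identified with the set of $(s,p,\eta)\in W\times W\times\lam^K$ such that
\begin{equation}\label{eq:model}
\langle p,s\xi\rangle=\langle\mu\cdot\exp(-\eta),\xi\rangle\qquad\text{for all }\xi\in\lac .
\end{equation}
The base point of $(s,p,\eta)$ is $s\exp\eta$. We have $z=(0,p_0,0)$ for some $p_0$, and $\mu|_\lac=0$. Near $z$ the set \eqref{eq:model} is $Z$. The function $\frac12|p|^2$ is the restriction of a $G$-invariant function.
\end{lemma}

\begin{proof}
Given $(s,p,\eta)\in S\times S\times\lam$, let $\zeta\in T_s^*Q$ be the covector that restricts to $\langle p,\cdot\rangle$ on the slice and for which $J(\zeta)$ agrees with $\mu\cdot\exp(-\eta)$ on $\lam$. The map $(s,p,\eta)\mapsto\zeta\exp\eta$ is a $K$-equivariant embedding. Its image contains all points of $J^{-1}(\mu)$ over the chart.

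Since $f$ vanishes on $\lah$, the remaining momentum equations are those in \eqref{eq:model} for all $\xi\in\lah$. At a $K$-fixed point both sides are $K$-invariant linear forms on $\lah$, so it is enough to take $\xi\in\lah^K=\lac$. Evaluating at $z$ gives $\mu|_\lac=0$.

For a proper action, the $K$-fixed points near $z$ have isotropy group exactly $K$. Finally, $\frac12|p|^2$ is an $H$-invariant function on the part of $T^*Q$ over the slice, so it extends $G$-invariantly over a neighbourhood of $qG$.
\end{proof}

It follows that $Z$ contains, near $z$, the submanifold
\[
\mathcal T=\{(s,p_0,0):s\in\nu_{p_0}\},
\]
and that the fibre of $\varpi$ through $z$ is given by $s=0$. We also put
\[
\mathcal N=\{\eta\in\lam^K:(\mu\cdot\exp(-\eta))|_\lac=0\}.
\]

\subsection{The reduced phase space}

\begin{definition}
The point $z$ is \emph{principal} if $S^K=S^H$. The principal points form the sets $Z^\circ\subset Z$ and $M^\circ=Z^\circ/\Gamma\subset M$.
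\end{definition}

Let $U$ be the open subset of $Q^K$ on which the $G$-orbit type is locally constant. The compact group $H_s\subset H$ is conjugate to $H$ only if it equals $H$. So $z$ is principal exactly when $q\in U$.

In the local model at an arbitrary $z$, the principal points are therefore those with $s\in W^\circ$, where $W^\circ\subset W$ is the set on which the conjugacy class of $H_s$ in $G$ is locally constant. This is an open $C$-invariant cone. It is dense, because every open subset of $W$ contains a point whose isotropy group is minimal there.

Let $\Sigma\subset U$ be the set of base points of $Z^\circ$, and let $N=\pi(\Sigma)$. We regard $N$ as a subset of the disjoint union of the orbit type strata of $Q/G$.

\begin{lemma}\label{lem:princ}
\begin{enumerate}
\item $Z^\circ$ is open and dense in $Z$.
\item $N$ is open in the disjoint union of the strata. After $U$ is replaced by $U\cap\pi^{-1}(N)$, the objects $U$, $N$, $\Sigma$, $Z^\circ$, $\Gamma$ form a Routh datum for $L|_{TU}$.
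\item In the local model at any $z$, and for $s\in W^\circ$, we have $\dim\nu_s=n$. The map $T\pi$ is an isomorphism from $\nu_s$ onto the tangent space of the stratum at $\pi(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Openness is clear. The space $\nu_{p_0}$ meets every $C$-orbit, so it contains arbitrarily small elements of $W^\circ$. Hence $\mathcal T$ contains principal points arbitrarily close to $z$.

2. Restriction of covectors identifies $(T^*Q)^K$ with $T^*(Q^K)$. Indeed, over each point it is an affine map whose linear part is bijective, by averaging over $K$. This identification preserves $\theta$ and $\E$.

Now take the local model at a principal point. Then $W=S^H$, and $s$ is a coordinate on the stratum of $Q/G$. So $\pi$ is a submersion from $U$ to the strata. The left side of \eqref{eq:model} vanishes, so the solution set is $W\times W\times\mathcal N$.

Since $H$ fixes $s$ and $p$, the isotropy group of $(s,p,\eta)$ is conjugate to $H\cap G_{\mu\cdot\exp(-\eta)}$, whatever $s$ and $p$ are. It is therefore $K$ for all small $\eta$. Thus $Z=W\times W\times\mathcal N$ over a neighbourhood of $q$, and $H\cap G_\mu=K$.

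As $Z$ is a submanifold, so is $\mathcal N$ near $0$, and locally $\Sigma\cong W\times\mathcal N$. This shows that $N$ is open and proves (R1). The equality $G_q\cap G_\mu=K$ shows that $\Gamma$ acts freely on $\Sigma$. The rest of (R2) is inherited from $G$, and (R3) is Theorem~\ref{thm:SL}.

3. The kernel of $T\pi$ on $T_sU$ is the $K$-fixed part of $T_s(sG)$. It is spanned by the generators of $\lag^K=\lac\oplus\lam^K$, and those of $\lam^K$ span a complement of $W$ in $T_sU$. So $T\pi$ maps $W$ onto the tangent space of the stratum, with kernel $s\lac$. It follows that $\dim\nu_s$ is locally constant on $W^\circ$, and hence equal to $n$.
\end{proof}

Section~\ref{sec:routh} now provides $P=\Sigma/\Gamma$, the 2-form $\B$ on $P$, and the function $\Rf$.

\begin{theorem}\label{thm:princ}
Let $G$ act properly, let $L$ be regular and quasi-invariant, and let $M$ be any stratum at any momentum value. The open dense subset $M^\circ$ is symplectomorphic to $(T^*N\times_NP,\omega_N+\B)$. The reduced motions in $M^\circ$ correspond bijectively to the solutions of the Euler-Lagrange equations of $(\Rf,\B)$.

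If $L$ is also $G$-regular, the equation $\partial\Rf/\partial\xi=0$ determines $\xi$ smoothly, and substitution gives a Routhian $\Ro$ on $TN\times_NP$. Then
\[
(M^\circ,\omega_\mu)\cong\big(TN\times_NP,\ (\F\Ro)^*\omega_N+\B\big).
\]
The reduced Hamiltonian is the energy of $\Ro$, and the reduced motions are the solutions of the Euler-Lagrange equations of $(\Ro,\B)$ on $P\to N$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:datum} and~\ref{lem:princ}.

The fibres of $(TU\times_UZ^\circ)/\Gamma\to M^\circ$ are the spaces $T_qU=(T_qQ)^K$. Along these fibres, \eqref{eq:red} says that $z=\F L(v)$. This equation has exactly one solution $v\in T_qU$, because $\F L$ is an equivariant diffeomorphism. On the resulting section we have $\E=h$, and $d\E=dh$ because the section is critical along the fibres. So \eqref{eq:red} is Hamilton's equation for $h$, and Lemma~\ref{lem:datum} gives the second assertion. In the variables of that lemma, the section is
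\[
\partial\Rf/\partial\xi=0,\qquad a=\partial\Rf/\partial\dot x .
\]

Suppose that $L$ is $G$-regular, and take $q\in\Sigma$ and $v\in T_qU$. The form $\mu+f(q)$ vanishes on $\lag_q$. So there is a unique $u\in T_q(qG)$ with $J_L(v+u)=\mu$. By uniqueness $u$ is $K$-fixed, so it lies in the kernel of $T\pi$ on $T_qU$. This is the unique solution of $\partial\Rf/\partial\xi=0$.

The fibre Hessian of $L$ at $v+u$ is $K$-invariant and nondegenerate on $T_q(qG)$. It is therefore nondegenerate on the $K$-fixed part, and $\xi$ is smooth by the implicit function theorem. Since $\xi$ is a critical point, the first derivatives of $\Ro$ are those of $\Rf$. Hence $a=\F\Ro$, the Hamiltonian is $h=\langle a,\dot x\rangle-\Ro$, and the two systems of Euler-Lagrange equations agree.
\end{proof}

For a free action we have $M^\circ=M$, $N=Q/G$ and $P=Q/G_\mu$. This is the main theorem of \cite{LCV} without the hypothesis $DF_g=0$.

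\subsection{Crossing the singular orbits}

The set $M^\circ$ is in general not invariant under the flow. Suppose that the Routhian description continues to a non-principal point, in any coordinates. Then the level sets of the configuration variables continue the fibres of $\varpi$. This suggests the following minimal requirement.

\begin{definition}
A point $z\in Z$ is a \emph{Routh point} if the foliation of $Z^\circ$ by the fibres of $\varpi$ extends to a smooth foliation on a neighbourhood of $z$ in $Z$.
\end{definition}

The Routh points form an open $\Gamma$-invariant set containing $Z^\circ$, so we may also speak of Routh points of $M$. By Lemma~\ref{lem:princ}, the extended foliation is unique and has codimension $n$. By continuity it is tangent to the $\Gamma$-orbits, so functions that are constant on its leaves descend locally to $M$.

\begin{lemma}\label{lem:dim}
Suppose that the fibre of $\varpi$ through $z$ contains a submanifold $Y\ni z$ of codimension $k$ in $Z$. Then $n\leq\dim\nu_{p_0}\leq k$.
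\end{lemma}

\begin{proof}
We have $s=0$ on $Y$, so $T_zY\cap T_z\mathcal T=0$.
\end{proof}

\begin{theorem}\label{thm:crit}
A point $z\in Z$ is a Routh point if and only if both of the following hold:
\begin{enumerate}
\item[(a)] the representation of $C$ on $W=S^K$ is polar;
\item[(b)] the fibre of $\varpi$ through $z$ contains a submanifold through $z$ of codimension $n$ in $Z$.
\end{enumerate}
If $G_\mu=G$, condition (b) always holds.
\end{theorem}

\begin{proof}
Write $\Lambda=\nu_{p_0}$, and let $e_1,e_2,\dots$ be an orthonormal basis of $\Lambda$.

\emph{Sufficiency.} Let $Y$ be the submanifold in (b). By Lemma~\ref{lem:dim}, $\dim\Lambda=n$, so $\Lambda$ is a section by (a). For $p$ near $p_0$, the space $\nu_p$ has dimension $n$ and depends smoothly on $p$. The set
\[
\{(s,p,\eta):(0,p,\eta)\in Y,\ s\in\nu_p\}
\]
satisfies \eqref{eq:model}, and near $z$ it is a manifold of dimension $\dim Y+n=\dim Z$. It is therefore a neighbourhood of $z$ in $Z$.

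The action map $\Lambda\times C\to W$ is a submersion at $(p_0,e)$. So we can choose $c(p)\in C$ smoothly, with $c(p_0)=e$ and $p\,c(p)\in\Lambda$. Then $\nu_p\,c(p)=\nu_{p\,c(p)}=\Lambda$. Hence
\begin{equation}\label{eq:r}
r(s,p,\eta)=s\,c(p)
\end{equation}
is a submersion to $\Lambda$, and $\varpi=\pi\circ r$. At a principal point, $r\in W^\circ$ and $\nu_r=\Lambda$. By Lemma~\ref{lem:princ}(3), $\pi|_\Lambda$ is a local diffeomorphism to $N$ there. So the fibres of $r$ extend the foliation.

\emph{Necessity.} Let $z$ be a Routh point. The function $|s|^2$ is constant on the leaves in $Z^\circ$, and so by density on all leaves. The leaf through $z$ therefore lies in $\{s=0\}$, which proves (b). By Lemma~\ref{lem:dim}, $\dim\Lambda=n$, and $\mathcal T$ is a transversal to the foliation at $z$.

Let $x^1,\dots,x^n$ be the functions near $z$ that are constant on the leaves and equal $\langle s,e_i\rangle$ on $\mathcal T$. Let $X_i$ be their Hamiltonian vector fields on $M$. By Lemma~\ref{lem:model}, $\frac12|p|^2$ descends to $M$. Thus
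\[
\kappa_i=X_iX_i\big(\tfrac12|p|^2\big)
\]
is smooth near the image of $z$.

We compute $\kappa_i$ at $(s,p_0,0)$, for small $s$ in the open cone $\Omega=\Lambda\cap W^\circ$. Near this point $x^i$ is the pull-back of a function on $N$. Let $u_i(s)\in\nu_s$ be the gradient at $s$ of the corresponding function on $W$. Since $\omega_\mu=\omega_N+\B$, the flow of $X_i$ is the fibre translation of $T^*N$ by $-t\,dx^i$. In the local model this is $p\mapsto p-t\,u_i(s)$. Hence
\[
\kappa_i(s,p_0,0)=|u_i(s)|^2 .
\]

By the choice of $x^i$, the orthogonal projection of $u_i(s)$ to $\Lambda$ is $e_i$. The projection $\nu_s\to\Lambda$ is thus onto, and it is bijective because $\dim\nu_s=n$. So $u_i(s)$ is determined by the subspace $\nu_s$ alone. In particular $u_i(ts)=u_i(s)$ for $0<t\leq1$. Letting $t\to0$ gives
\[
|u_i(s)|^2=\kappa_i(z)\qquad\text{for all small }s\in\Omega .
\]

For small $\epsilon>0$, the map $\Lambda\times C\to W$ is a submersion at $(\epsilon p_0,e)$. As $W^\circ$ is dense and $C$-invariant, there is a sequence in $\Omega$ converging to $\epsilon p_0$. Along it $\nu_s\to\Lambda$, because $\dim\nu_{\epsilon p_0}=n$. So $u_i(s)\to e_i$, and $\kappa_i(z)=1$.

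A unit vector whose projection is $e_i$ equals $e_i$. Hence $\nu_s=\Lambda$ for all small $s\in\Omega$. The condition $s\lac\perp\Lambda$ is linear in $s$ and holds on a nonempty open subset of $\Lambda$. It therefore holds on all of $\Lambda$, which proves (a).

\emph{The case $G_\mu=G$.} Here \eqref{eq:model} reads $s\in\nu_p$, and the isotropy group of $(0,p,0)$ is $H_p$. So $H_p=K$ for all $p\in W$ near $p_0$. Then $\dim\nu_p$ is constant near $p_0$, hence equal to $n$, and $\{s=0\}$ has codimension $n$ in $Z$.
\end{proof}

For a convex Lagrangian, the extension of the foliation carries the whole Routhian system with it.

\begin{theorem}\label{thm:final}
Let $G$ act properly, let $L$ be convex and quasi-invariant, and let $M$ be any stratum at any momentum value.
\begin{enumerate}
\item Near each Routh point of $M$ there are coordinates $(x^i,\dot x^i,y^\alpha)$, a constant nondegenerate 2-form $\B$ in the variables $y$, and a smooth function $\Ro(x,\dot x,y)$ such that
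\[
\omega_\mu=d\Big(\frac{\partial\Ro}{\partial\dot x^i}\Big)\wedge dx^i+\B,\qquad h=\dot x^i\frac{\partial\Ro}{\partial\dot x^i}-\Ro .
\]
The reduced motions are the solutions of \eqref{eq:EL} for $(\Ro,\B)$. Near each principal point of the chart, these are the data of Theorem~\ref{thm:princ} for a suitable local section $\beta$.
\item The points that are not Routh points form a closed subset of $M$ of Hausdorff codimension at least two. Almost every reduced motion, with respect to Liouville measure, avoids this subset throughout its interval of existence.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Put $x^i=\langle r,e_i\rangle$, with $r$ as in \eqref{eq:r}. These functions are independent. At principal points they are local coordinates on $N$, so they Poisson commute there, and hence everywhere. By the Carath\'eodory-Jacobi-Lie theorem \cite{LM}, independent commuting functions can be completed to Darboux coordinates. We obtain coordinates $(x,a,y)$ with $\omega_\mu=da_i\wedge dx^i+\B$, and $X_i=-\partial/\partial a_i$.

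At a principal point $X_i$ is a fibre translation. The corresponding gradient is $e_i$ at $r$, since $\nu_r=\Lambda$. At $s$ it is therefore $e_i\,c(p)^{-1}$. So $\partial^2h/\partial a_i\partial a_j$ is the fibre Hessian of $E_L\circ\F L^{-1}$, evaluated on the variations
\[
\delta p=e_i\,c(p)^{-1},\qquad \delta p=e_j\,c(p)^{-1}
\]
at fixed $(s,\eta)$. These $n$ variations are continuous and independent on a whole neighbourhood of $z$. By density the formula holds on that neighbourhood. The fibre Hessian is the inverse of that of $L$, so $\partial^2h/\partial a_i\partial a_j$ is positive definite.

We may therefore replace $a_i$ by $\dot x^i=\partial h/\partial a_i$ and put $\Ro=a_i\dot x^i-h$. Then $a_i=\partial\Ro/\partial\dot x^i$. This gives the stated formulas and turns Hamilton's equations into \eqref{eq:EL}.

Near a principal point, let $a'_i$ be the fibre coordinates of Theorem~\ref{thm:princ}. The fields $X_j$ annihilate $y^\alpha$ and $a_i-a_i'$. So $(x,y)$ are local coordinates on $P$, and $a_i-a_i'$ are functions on $P$. A local change of $\beta$ achieves $a'=a$. The two 2-forms and the two Routhians then coincide.

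2. Consider the local model at $z$, and put $d=\dim S^H$. The points of $Z$ near $z$ whose base point has the orbit type of $q$ are those with $s\in S^H$. By \eqref{eq:model}, they form an open subset of $S^H\times W\times\mathcal N$. The affine action on $\lag^*$ is real analytic, so $\mathcal N$ is a real analytic set. It is therefore a countable union of connected submanifolds $\mathcal N_j$ \cite{BM}. Let $Y_j\subset Z$ be the part of $S^H\times W\times\mathcal N_j$ near $z$.

Suppose that $Y_j$ has codimension at most one in $Z$. We claim that every $z'\in Y_j$ is a Routh point. We may assume that $z'$ is not principal, and we mark its data by primes. Fixing $s$ in $Y_j$ gives a submanifold through $z'$ that lies in a fibre of $\varpi$ and has codimension at most $d+1$. By Lemma~\ref{lem:dim}, $n'\leq d+1$.

On the other hand, $S'^{H'}$ has dimension $d$ and is a proper subspace of $W'$. Choose $p\in W'\setminus S'^{H'}$ with $\dim\nu_p=n'$. Since $\nu_p\supset S'^{H'}\oplus\R p$, we get
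\[
n'=d+1,\qquad \nu_p=S'^{H'}\oplus\R p .
\]
By Lemma~\ref{lem:dim} again, the submanifold has codimension exactly $n'$, so (b) holds. For $s\in\nu_p$ we have $s\lac'\subset p\lac'$, so $\nu_p$ is a section and (a) holds. The claim follows from Theorem~\ref{thm:crit}.

Only countably many orbit types occur, and the part of $Z$ over each is covered by countably many such neighbourhoods. So the points that are not Routh points lie in a countable union of submanifolds of $Z$ of codimension at least two. They form an invariant subset of the principal bundle $Z\to M$, so their image in $M$ has Hausdorff codimension at least two. The flow is smooth, so the union of the trajectories that meet this image has codimension at least one. In particular it has measure zero.
\end{proof}

\section{Examples}\label{sec:exam}

\subsection{Free actions}

Suppose that $\partial L/\partial q^1=\dot q^i\,\partial f/\partial q^i$ on $\R^m$, and let $u=\int_0^{q^1}f\,dq^1$. Then $\beta=\mu\,dq^1+du$ is an equivariant section and $\B=0$. So a quasi-cyclic coordinate can be eliminated without the condition on $f$ imposed in \cite[Theorem 2]{LCV}.

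In that example a change of gauge would also have sufficed, but this is not always so. Take
\[
L=\tfrac12(\dot x^2+\dot y^2)+\tfrac b2(x\dot y-y\dot x),\qquad b\neq0,
\]
with $G=\mathbb Z^2$ acting by translations. The condition $DF_g=0$ now means strict invariance. No Lagrangian $L+du$ is invariant, since $b\,dx\wedge dy$ is not exact on the torus. Theorem~\ref{thm:princ} applies with $\beta=\frac b2(x\,dy-y\,dx)$ and $\B=b\,dx\wedge dy$.

\subsection{Circle actions}\label{sec:circle}

We prove Theorem~\ref{thm:circle}. The affine action of the circle on $\lag^*=\R$ is trivial, so $G_\mu=G$. The only state with nontrivial isotropy is rest at the origin. Hence $M$ is the stratum with $K=\{e\}$, and its principal part is $q\neq0$. Theorem~\ref{thm:princ} gives the first assertion.

Over the origin, $C=S^1$ acts on $W=\C^d$, and (b) holds because $G_\mu=G$. For $d=1$ every real line is a section. Theorem~\ref{thm:final} then applies, and \eqref{eq:r} is the signed radius. For $d\geq2$, each $\nu_p$ contains a complex line $\C w$. Since $iw\notin\nu_w$, the space $\nu_p$ is not a section. So (a) fails, and there is no Routh point over the origin. \qed

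\subsection{Two charges in a constant magnetic field}

Consider two identical charged particles in the plane, with a smooth interaction. In suitably scaled centre and relative coordinates $X,w\in\C$, the Lagrangian is
\[
L=\tfrac12|\dot X|^2+\tfrac12|\dot w|^2+\tfrac b2\big(X\times\dot X+w\times\dot w\big)-V(|w|^2),\qquad b>0,
\]
where $u\times u'=\operatorname{Im}(\bar uu')$. It is quasi-invariant under the Euclidean motions $(X,w)\mapsto(e^{i\theta}X+c,\,e^{i\theta}w)$. The collisions $w=0$ form a singular orbit. The momenta are
\[
k=\dot X+ibX,\qquad \ell=X\times p_X+w\times p_w,
\]
with $p_X=\dot X+\frac{ib}2X$ and $p_w=\dot w+\frac{ib}2w$.

Fix $k=0$ and $\ell<0$. A translation changes $k$ by $ibc$, so $G_\mu$ is the group of rotations about the origin. The momentum level is
\[
Z=\big\{(X,w,p_w):\ w\times p_w=\ell+\tfrac b2|X|^2\big\}.
\]
The group $G_\mu$ acts freely on it, so the whole reduced space $M$ is a smooth 4-manifold.

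The principal part is $w\neq0$. Write $w=re^{i\phi}$ and $y=e^{-i\phi}X$. Then $r$ is a coordinate on $N$, and $(r,y)$ are coordinates on $P$. The section $\beta=\ell\,d\phi-\frac b2\,y\times dy$ gives
\[
\B=-b\,dy^1\wedge dy^2,\qquad
\Ro=\tfrac12\dot r^2-V(r^2)-\tfrac{b^2}2|y|^2-\frac{\big(\ell+\frac b2(|y|^2-r^2)\big)^2}{2r^2}.
\]

At a collision, $C=SO(2)$ acts on $W=\C$. This representation is polar, with $n=1$. However, the fibre $w=0$ is given by $|X|^2=-2\ell/b$ with $p_w$ arbitrary, so it has codimension two in $Z$. Condition (b) fails, and no collision is a Routh point.

Thus the codimension in Theorem~\ref{thm:final} cannot be improved, even when the reduced space is smooth. Together with Section~\ref{sec:circle}, the example also shows that neither of the conditions (a) and (b) implies the other. The motions through collisions are still described by Theorem~\ref{thm:mult}.

\end{document}
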